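\documentclass[aps,pra,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\LHV}{\beta_{\rm LHV}}

\begin{document}

\title{Mermin inequalities for almost all graph states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, the largest Bell violation that the perfect correlations of almost every $n$-qubit graph state can give. It is of order $2^{n/2}/\sqrt n$, and the sum of all stabilizing operators attains this order. No graph state exceeds $2^{n/2}$. If each qubit is depolarized to visibility $v>1/\sqrt3$, the order becomes $[(1+3v^2)/2]^{n/2}/\sqrt n$. For every such $v<1$, this is exponentially larger than for the Greenberger-Horne-Zeilinger state. With measurements other than Pauli's, almost all graph states remain nonlocal for every $v>1/2$. Neither threshold can be lowered by any state.
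\end{abstract}

\maketitle

\section{Introduction}

In 1990, Mermin showed that the perfect correlations of the $n$-qubit Greenberger-Horne-Zeilinger (GHZ) state exceed the bound of local hidden variable (LHV) theories by a factor $2^{\lfloor (n-1)/2\rfloor}$ \cite{Mermin}. Cabello, G\"uhne, and Rodr\'{\i}guez defined the Mermin inequality of a graph state as the sum of stabilizing operators with the largest such factor ${\cal D}$ \cite{CGR}. They obtained it for all graph states with $n\le5$ and, among operators with the symmetry of the graph, for $n=6$. Four six-qubit states turned out to tie with the GHZ state while resisting decoherence better. They asked how ${\cal D}$ scales with $n$, and whether the fragility of GHZ nonlocality is shared by other graph states.

What happens when $n$ is large? An exhaustive search is then impossible, and the exponential violations in the literature rely on special graphs, such as trees and lattices \cite{GTHB,TGB,GC,Zhao}. Here we answer both questions for all but an exponentially small fraction of the graphs.

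Let $S$ be the stabilizer group of the graph state $|G\rangle$ \cite{HEB}, and let $|s|$ be the number of qubits on which $s\in S$ acts nontrivially. A deterministic LHV model is a list $u=(u_1,\ldots,u_n)$, where $u_j\in\{\pm1\}^3$ contains the values of $X_j,Y_j,Z_j$. It assigns to a Pauli string $P$ the product $u(P)$ of the values of its factors. By linearity, it assigns a number $\beta(u)$ to any real combination $\beta$ of Pauli strings. The corresponding Bell inequality is
\begin{equation}
\langle\beta\rangle\le\LHV=\max_u\beta(u).
\end{equation}

We describe decoherence by applying $\rho\mapsto v\rho+(1-v)\openone/2$ to every qubit, so that a perfect correlation decays to $\langle s\rangle_v=v^{|s|}$. Since noise affects the terms unequally, we allow weights:
\begin{equation}
{\cal D}_v(G)=\sup\Big\{\frac{\langle\beta\rangle_v}{\LHV}\;:\;0\neq\beta=\sum_{s\in S}w_s s,\quad w_s\ge0\Big\}.
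\end{equation}
The quantity ${\cal D}(G)$ of Ref.~\cite{CGR} is the same maximum with $v=1$ and $w_s\in\{0,1\}$.

Knowing these quantities for generic graphs matters for two reasons.

(a) {\em Nonlocal games.} The best classical probability of passing a test of the chosen perfect correlations is $(1+1/{\cal D})/2$. When the whole group is tested, this probability has been estimated only for a few families \cite{Zhao}.

(b) {\em Robust nonlocality.} Pl\'avala, G\"uhne, and Quintino proved that incompatible qubit measurements always reveal the nonlocality of some multiqubit state \cite{PGQ}. Their proof does not identify the state, and they asked whether it can be taken from a known family. We show that graph states suffice, both for noisy Pauli measurements and for depolarized qubits with free measurements.

\section{Mermin inequalities for typical graph states}

We say that a property holds for {\em almost all} graphs if, for some $c>0$ and all large $n$, it fails for at most a fraction $e^{-cn}$ of the graphs on $n$ labeled vertices. Positive constants $c,C$ depend only on $v$ and may change from line to line. Define
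\begin{equation}
\kappa=\frac{1+3v^2}{2},\qquad \beta_v=\sum_{s\in S}v^{|s|}s .
\end{equation}

{\bf Theorem 1.} {\em Fix $1/\sqrt3<v\le1$. Almost all graphs have the following two properties.}

(I) {\em $|\beta_v(u)|\le C\sqrt n\,\kappa^{n/2}$ for every $u$, whereas $\langle\beta_v\rangle_v\ge\kappa^n/2$.}

(II) {\em Every nonnegative combination $\beta$ of stabilizing operators satisfies $\langle\beta\rangle_v\le Cn^{-1/2}\kappa^{n/2}\LHV$. So does every real combination of Pauli strings, if $\LHV$ is replaced by $\max_u|\beta(u)|$.}

{\em Consequently,}
\begin{equation}
{\cal D}(G)=\Theta\Big(\frac{2^{n/2}}{\sqrt n}\Big),\qquad
{\cal D}_v(G)=\Theta\Big(\frac{\kappa^{n/2}}{\sqrt n}\Big).
\end{equation}

{\bf Theorem 2.} {\em For every $v>1/2$ there is a finite set of projective qubit measurements with which almost all graph states, depolarized to visibility $v$, violate a Bell inequality by a factor $e^{cn}$.}

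Both thresholds are optimal among all $n$-qubit states. Let
\begin{equation}
A(u_j)=\tfrac12(\openone+v\,u_j\cdot\vec\sigma).
\end{equation}
For $v\le1/\sqrt3$, the eight operators $A(u_j)/4$ form a joint measurement of the three noisy Pauli observables, and its outcomes provide an LHV model. For $v\le1/2$, all noisy qubit measurements are jointly measurable \cite{ZC,Renner}.

The exponent in Theorem 1 at $v=1$ is also the largest possible, by the following bound.

{\bf Lemma 1.} {\em For every graph and all $w_s\ge0$, $\LHV\ge(\sum_sw_s^2)^{1/2}$. Hence a Mermin inequality with $q$ terms has ${\cal D}\le\sqrt q\le2^{n/2}$.}

{\em Proof.} For uniformly random $u$, the functions $u(P)$ are orthonormal. Put $B=\beta-w_{\openone}\openone$, which we may assume nonzero, and $M=\max_uB(u)>0$. Then $\E_uB=0$ and $\E_uB^2=\sum_{s\neq\openone}w_s^2$.

The average $\E_u\,s(u)s'(u)s''(u)$ vanishes unless, on every qubit, two of the three factors coincide and the third is $\openone$. In that case it equals the sign of $ss's''=\pm\openone$, which is positive because $-\openone\notin S$. Thus $\E_uB^3\ge0$, and
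\[
0\le\E_u(M-B)(M+B)^2=M^3-M\,\E_uB^2-\E_uB^3
\]
gives $M^2\ge\E_uB^2$. Finally, $\LHV=w_{\openone}+M$. $\square$

In particular, the inequalities of Ref.~\cite{CGR} with ${\cal D}=4$ and $16$ terms are as short as possible.

For comparison, consider the GHZ state in its standard basis. Its stabilizer group consists of $Z$-type strings, of total weight $W_0$ in $\beta$, and $2^{n-1}$ strings of $X$ and $Y$ acting on all qubits, of total weight $W_1$. Give every $Z_j$ the value $1$. Over random values of $X_j,Y_j$, the second part of $\beta$ is symmetrically distributed, with mean square at least $2^{1-n}W_1^2$. So $\LHV\ge W_0+2^{(1-n)/2}W_1$, while $\langle\beta\rangle_v\le W_0+v^nW_1$. Therefore
\begin{equation}
{\cal D}_v({\rm GHZ}_n)\le\max\{1,\,2^{(n-1)/2}v^n\}.
\end{equation}
Since $\kappa>\max\{1,2v^2\}$ for $1/\sqrt3<v<1$, almost all graph states beat the GHZ state exponentially in this whole range. Without noise, they fall short of it by a factor of order $\sqrt n$. Table~\ref{T1} collects these facts.

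\begin{table}[h]
\caption{\label{T1}Largest violation by nonnegative combinations of stabilizing operators.}
\begin{ruledtabular}
\begin{tabular}{lccc}
State & $v=1$ & $1/\sqrt2<v<1$ & $1/\sqrt3<v\le1/\sqrt2$\\ \hline
GHZ$_n$ & $\Theta(2^{n/2})$ & $\Theta[(2v^2)^{n/2}]$ & no violation\\
Almost all graphs & $\Theta(2^{n/2}/\sqrt n)$ & $\Theta(\kappa^{n/2}/\sqrt n)$ & $\Theta(\kappa^{n/2}/\sqrt n)$
\end{tabular}
\end{ruledtabular}
\end{table}

The operator $\beta_1$ is not new. It was introduced in Ref.~\cite{GTHB}, and it is not the optimal one for small graphs \cite{CGR}. Theorem 1 shows that it is typically optimal up to a constant, and that its violation is exponentially larger than the $2^{n/3}$ of the standard inequalities for linear clusters \cite{TGB,GC}. For the game defined by $\beta_1$, Zhao {\em et al.} proved that the classical value is at most $7/8$ whenever it is below $1$, and that it tends to $1/2$ for toric codes and ring clusters \cite{Zhao}. For almost all graphs we obtain $1/2+\Theta(\sqrt n\,2^{-n/2})$. We know of no earlier estimate for random graphs. In contrast, Haar-random states give only small violations of two-setting full-correlation inequalities \cite{DO}.

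Several tools below are borrowed. Testing a random state against its own Pauli expansion, with a union bound over LHV models, follows the strategy of Bri\"et and Vidick \cite{BV}. At $v=1$, the $A(u_j)$ are Wootters's phase-point operators \cite{Wootters}. The moment formula is due to Gross, Nezami, and Walter \cite{GNW}, and its terms, evaluated on copies of a state, are studied in Ref.~\cite{Bittel}. Step 1 of Lemma 3 uses the trellis of a linear code \cite{Forney}. The main new ingredient is Lemma 3, which controls moments of order proportional to $n$.

Our results are asymptotic and do not single out an explicit graph or the exact optimal operator. We also leave open whether the ceiling $2^{n/2}$ of Lemma 1 can be lowered to Mermin's value.

\section{Moments of the LHV values}

It suffices to prove the theorems for a uniformly random stabilizer state $|\psi\rangle$. Indeed, applying powers of the phase gate to graph states yields $4^n2^{n(n-1)/2}$ distinct states, which is more than a fraction $1/e$ of all $2^n\prod_{j=1}^n(2^j+1)$ stabilizer states. Our conclusions are invariant under single-qubit Clifford gates, so the exceptional fraction grows at most by a factor $e$ on passing to graphs.

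Fix $1/\sqrt3<v\le1$ and set
\begin{equation}
F(u)=\frac{\beta_v(u)}{\kappa^{n/2}}=\frac{2^n}{\kappa^{n/2}}\langle\psi|\bigotimes_jA(u_j)|\psi\rangle,\qquad
R(u,u')=\prod_j\frac{1+v^2u_j\cdot u_j'}{1+3v^2}.
\end{equation}
Since $R(u,u')=(2\kappa)^{-n}\sum_Pv^{2|P|}u(P)u'(P)$, there is a centered Gaussian family $\Gamma(u)$ with covariance $R$.

{\bf Lemma 2.} {\em There is $c_0>0$ such that, for large $n$, all $1\le k\le c_0n$, and all models $u^1,\ldots,u^k$,}
\begin{equation}
\Big|\E_\psi\prod_{i=1}^kF(u^i)-\E\prod_{i=1}^k\Gamma(u^i)\Big|\le(180k)^{k/2}e^{-c_0n}.
\end{equation}

We start from Theorem 5.3 of Ref.~\cite{GNW}. Let $\Sigma_k$ be the set of $k$-dimensional subspaces $T\subset\FF^k\oplus\FF^k$ that contain the all-ones vector and whose elements $(x,y)$ have Hamming weights $|x|\equiv|y|\pmod4$. Then, for all $n$ and $k$,
\begin{equation}\label{gnw}
2^{nk}\,\E_\psi\big(|\psi\rangle\langle\psi|\big)^{\otimes k}=\prod_{j=0}^{k-2}(1+2^{j-n})^{-1}\sum_{T\in\Sigma_k}\Big(\sum_{(x,y)\in T}|x\rangle\langle y|\Big)^{\otimes n}.
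\end{equation}

The weight condition makes $T$ a self-dual binary code. We write its words as $w=(w_1,\ldots,w_k)$, with $w_i=(x_i,y_i)$ at {\em position} $i$. We call $T$ a {\em pairing} if the positions split into pairs $\{i,i'\}$ and $T$ is defined by $x_i=y_{i'}$ and $y_i=x_{i'}$. Each qubit contributes to Eq.~(\ref{gnw}) a factor
\begin{equation}
\tau(T)=\sum_{w\in T}\prod_{i=1}^ka_i(w_i),\qquad a_i(x,y)=\langle y|A_i|x\rangle/\sqrt\kappa ,
\end{equation}
where each $A_i$ is one of the eight operators $A(u_j)$.

{\bf Lemma 3.} {\em There are $\gamma<1$, depending only on $v$, and integers $d(T)\ge0$, depending only on $T$, such that:}

(i) {\em $|\tau(T)|\le\gamma^{d(T)}$ for every choice of the $A_i$;}

(ii) {\em $d(T)=0$ only if $T$ is a pairing;}

(iii) {\em at most $(180k)^{k/2}2^{17kd}$ elements of $\Sigma_k$ have $d(T)=d$.}

{\em Proof.} We use three properties of the $2\times2$ matrices $a_i$.

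(A) $\mu_i=|a_i|^2$ is a probability distribution on $\FF^2$, because ${\rm Tr}A_i^2=\kappa$.

(B) The operator norm of $a_i$ is $\theta=(1+\sqrt3v)/(2\sqrt\kappa)$, and $\theta<1$ because $(1-\sqrt3v)^2>0$. The matrix of moduli $|a_i|$ has the same norm, being conjugate to $a_i$ by a diagonal unitary. Moreover, $|a_i(0,0)\pm a_i(1,1)|$ and $|a_i(0,1)\pm a_i(1,0)|$ are at most $1/\sqrt\kappa\le\theta$.

(C) Under $\mu_i$, the means of $(-1)^x$ and $(-1)^y$ have modulus $b=v/\kappa\le1/\sqrt3$. The mean of $(-1)^{x+y}$ is $(1-v^2)/(2\kappa)$, which lies in $[0,b^2]$ because $2v^2+3v^4\ge1$. So, under a product of the $\mu_i$, a parity $\ell$ of $|\ell|$ bits obeys $|\E(-1)^\ell|\le b^{|\ell|}$.

We bound $\tau$ in three ways, and then count the codes for which all three bounds are weak.

{\em Step 1.} Let $U_i\subset\FF^2$ be the set of values $w_i$ of the words that vanish after position $i$. Define $V_i$ likewise from the words that vanish before $i$. Self-duality gives $V_i\subset U_i^\perp$. Since $\sum\dim U_i=\sum\dim V_i=k$, we have $V_i=U_i^\perp$.

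Let $I,H,J$ be the sets of positions with $\dim U_i=0,1,2$, respectively. Put $h=|H|$, so that $|I|=|J|=m=(k-h)/2$. We claim that
\begin{equation}\label{b1}
|\tau|\le\theta^h .
\end{equation}
Let $T_i\subset\FF^{2i}$ consist of the words that vanish after $i$. For $z\in T_i^\perp/T_i$ define
\[
\phi_i(z)=\sum_{w\in T_i}\prod_{j\le i}a_j(z_j+w_j),\qquad N_i=\sum_z|\phi_i(z)|^2 .
\]
Then $N_0=1$ and $N_k=|\tau|^2$. Modulo $T_{i-1}$, the words of $T_i$ are $(\xi(e),e)$, with $e\in U_i$ and $\xi(e)\in W=T_{i-1}^\perp/T_{i-1}$. For each $z\in W$, the $e'$ with $(z,e')\in T_i^\perp$ form a coset $K_z$ of $U_i^\perp$. Hence
\[
N_i=\frac1{|U_i|}\sum_{z\in W}\sum_{e'\in K_z}\Big|\sum_{e\in U_i}a_i(e'+e)\,\phi_{i-1}(z+\xi(e))\Big|^2 .
\]
Thus $N_i/N_{i-1}$ is at most the largest squared norm of the matrices $[a_i(e'+e)]_{e'\in K_z,\,e\in U_i}$. There are three cases.
\begin{itemize}
\item If $i\notin H$, the matrix is a unit column or row, by (A).
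\item If $U_i$ is spanned by $(1,0)$ or $(0,1)$, it is $a_i$, up to transposition and reordering.
\item If $U_i$ is spanned by $(1,1)$, it is a $2\times2$ circulant with eigenvalues $a_i(e')\pm a_i(e'+(1,1))$.
\end{itemize}
Now (B) gives Eq.~(\ref{b1}).

{\em Step 2.} The first nonzero position of a word lies in $I\cup H$, and the last in $J\cup H$. So a word is determined by $(w_I,w_H)$, and also by $(w_J,w_H)$. Fix binary matrices such that
\[
w_J=\Lambda w_I+\Lambda'w_H\quad\mbox{for all }w\in T .
\]
Write $\mu_I,\mu_J$ for the product distributions. Since $\sum_{x,y}|a_i(x,y)|\le2$,
\begin{equation}\label{base}
|\tau|\le2^h\max_z\sum_{w\in T:\,w_H=z}\sqrt{\mu_I(w_I)\mu_J(w_J)} ,
\end{equation}
and no value of $w_I$ or of $w_J$ occurs twice in this sum.

Call a set of rows of $\Lambda$ {\em doubly independent} if it has invertible square submatrices $M_1,M_2$ on two disjoint sets of columns. Choose a maximal doubly independent set among the rows that compute the bits $x_j$, and another among those that compute the bits $y_j$. Let $r$ be the larger of the two sizes, attained, say, by the bits $x_j$ with $j\in J'$.

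Put $\varphi(w_J)=\prod_{j\in J'}[1+b^3\eta_j(-1)^{x_j}]$, where $\eta_j$ is the sign of the mean of $(-1)^{x_j}$ under $\mu_j$. By the Cauchy-Schwarz inequality, the square of the sum in Eq.~(\ref{base}) is at most
\[
\E_{\mu_I}\varphi(\Lambda w_I+\Lambda'z)\cdot\E_{\mu_J}\varphi^{-1}.
\]
The second factor equals $[(1-b^4)/(1-b^6)]^r$. Expanding $\varphi$ and using (C), the first is at most
\[
\sum_{\zeta\in\FF^r}b^{3|\zeta|+|\zeta M_1|+|\zeta M_2|}
\le\sum_{\zeta\in\FF^r}\frac{3b^{5|\zeta|}+b^{5|\zeta M_1|}+b^{5|\zeta M_2|}}5=(1+b^5)^r ,
\]
by the inequality of arithmetic and geometric means. Since $b+b^2<1$, the number $\chi=[(1+b^5)(1-b^4)/(1-b^6)]^{1/2}$ is less than $1$, and
\begin{equation}\label{b2}
|\tau|\le2^h\chi^r .
\end{equation}

Maximality also constrains the other rows. Take a row $\ell$ outside the chosen set of its type. By adding chosen rows of that type, we can make it vanish on the columns of $M_1$, or on those of $M_2$. Call the results $\ell_1$ and $\ell_2$. If they had ones in two different columns outside both submatrices, then $\ell$ could be added to the chosen set. So one of $\ell_1,\ell_2$ has at most a single one outside these columns.

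The chosen rows of both types, together with the unit vectors of the columns of their submatrices, span a space of dimension at most $6r$. We conclude that
\[
\Lambda=\Lambda_0+\Lambda_1,\qquad{\rm rank}\,\Lambda_1\le6r,
\]
where every row of $\Lambda_0$ has at most one nonzero entry.

{\em Step 3.} Call $j\in J$ {\em split} if its two rows in $\Lambda_0$ read bits from two different positions of $I$. Choose a maximal family of split positions whose pairs of positions in $I$ are disjoint, and let $t$ be its size.

Divide the sum in Eq.~(\ref{base}) into at most $2^{6r}$ parts according to the value of $\Lambda_1w_I$. In each part, $w_J$ is $\Lambda_0w_I$ plus a constant vector. Group the terms by the values of $w$ at the $t$ chosen positions, and apply the Cauchy-Schwarz inequality within each group. The $2t$ bits being read are independent under $\mu_I$. The part is therefore at most a product of $t$ factors of the form
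\[
\sum_{x,y}\sqrt{\nu(x)\nu'(y)}\,|a_j(x,y)|\le\theta ,
\]
where $\nu,\nu'$ are probability distributions on $\FF$ and we used (B). Hence
\begin{equation}\label{b3}
|\tau|\le2^{h+6r}\theta^t .
\end{equation}

{\em Step 4.} Set $d(T)=h+r+t$. Equations (\ref{b1}), (\ref{b2}), and (\ref{b3}) successively bound $h$, $r$, and $t$ by constant multiples of $-\log|\tau|$. This proves (i).

If $d(T)=0$, then $\Lambda=\Lambda_0$ is invertible, so it is a permutation matrix. No position is split, so it matches each $j\in J$ with some $i\in I$, and $(x_j,y_j)$ equals $(x_i,y_i)$ or $(y_i,x_i)$. The first option would give a word with $|x|=2$ and $|y|=0$. This proves (ii).

For (iii), note that $T$ is determined by the following data.
\begin{itemize}
\item The partition $I,H,J$, and the $2t$ positions of $I$ used in Step 3: at most $6^k$ choices.
\item The projection of $T$ to $I\cup H$, which has codimension $h$ in $\FF^{k+h}$: at most $2^{2kd}$ choices.
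\item The matrices $\Lambda'$ and $\Lambda_1$: at most $2^{2kd}$ and $2^{12kd}$ choices.
\item The matrix $\Lambda_0$. A position that is not split has at most $9m$ possible pairs of rows. By maximality, a split position reads a bit from one of the $2t$ used positions, so it has at most $16tm$. This gives at most $(9m+16tm)^m\le(5k)^{k/2}2^{kd}$ choices.
\end{itemize}
The product of these numbers is the stated bound. $\square$

{\em Proof of Lemma 2.} By Eq.~(\ref{gnw}), the moment equals $\sum_T\prod_{j=1}^n\tau_j(T)$ times a prefactor in $[1-2^{k-n},1]$. Here $\tau_j$ is formed from $A(u_j^1),\ldots,A(u_j^k)$.

A pairing contributes the product of $R(u^i,u^{i'})$ over its pairs. By Wick's theorem, the pairings add up to the Gaussian moment, which has modulus at most $k^{k/2}$. By Lemma 3, the remaining terms have total modulus at most
\[
(180k)^{k/2}\sum_{d\ge1}(2^{17k}\gamma^n)^d .
\]
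The claim follows for sufficiently small $c_0$. $\square$

\section{Proofs of the theorems}

{\em Proof of Theorem 1} (I). Let $k$ be the largest even integer not exceeding $c_0n$. Lemma 2 gives $\E_\psi F(u)^k\le(Cn)^{k/2}$. For a large enough constant $C'$, Markov's inequality yields $\Pr[|F(u)|>C'\sqrt n]\le16^{-n}$. There are $8^n$ models, so the LHV bound fails with probability at most $2^{-n}$.

The quantum value is $Q=\sum_sv^{2|s|}=\kappa^n\,\E_uF(u)^2$. Lemma 2 with $k=2$ and $k=4$ gives
\begin{equation}\label{conc}
\E_\psi\Big(\frac Q{\kappa^n}-1\Big)^2=2\,\E_{u,u'}R^2+O(e^{-c_0n}),\qquad
\E_{u,u'}R^2=\Big[\frac{1+3v^4}{(1+3v^2)^2}\Big]^n\le2^{-n}.
\end{equation}
Thus $Q\ge\kappa^n/2$, except with exponentially small probability. $\square$

{\em Proof of Theorem 1} (II). We construct one mixture of LHV models that works for every $\beta$, by favoring the models with large $F$. Let $l$ be the largest even integer not exceeding $\delta n$, with $\delta>0$ a small constant, and define
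\[
p(x)=\frac{x^l\,(1+x/\sqrt{l+1})^2}{2\,(l-1)!!}\ge0,\qquad f(x)=p(x)-1-\sqrt{l+1}\,x .
\]
For a standard Gaussian $\Gamma$, we have $\E\,p(\Gamma)=1$ and $\E\,\Gamma p(\Gamma)=\sqrt{l+1}$. So the expansion of $f$ in orthonormal Hermite polynomials has coefficients $\hat f_i$ only at orders $i\ge2$.

Put $k=2l+4$, which is at most $c_0n$ for small $\delta$. Write $f(x)=\sum_if_ix^i$ and $L=\sum_i|f_i|(180k)^{i/2}$. From $(l-1)!!\ge(l/e)^{l/2}$ we get $L\le C^l$, with $C$ independent of $\delta$. Also, $\sum_i\hat f_i^2=\E f(\Gamma)^2\le L^2$.

Let $n'=\lfloor c_0n/4\rfloor$. Let $\Pi$ be the orthogonal projection, for uniformly distributed $u$, onto the functions that are affine in each of $u_1,\ldots,u_{n'}$. Then
\[
\|\Pi f(F)\|_2^2=\E_{u,u'}K(u,u')\,f(F(u))\,f(F(u')),\qquad K=\prod_{j\le n'}(1+u_j\cdot u_j'),
\]
where $u'_j$ is independent of $u_j$ for $j\le n'$ and equal to it otherwise.

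Average over $\psi$. By Lemma 2, replacing $F$ with $\Gamma$ costs at most $4^{n'}L^2e^{-c_0n}$. For Gaussians, $\E f(\Gamma(u))f(\Gamma(u'))=\sum_i\hat f_i^2R(u,u')^i$. The product $u_j\cdot u_j'$ takes the values $3,1,-1,-3$ with probabilities $\frac18,\frac38,\frac38,\frac18$, so
\[
\E_{u,u'}KR^i=\Big[\frac12+\frac34\Big(\frac{1+v^2}{1+3v^2}\Big)^i-\frac14\Big(\frac{1-3v^2}{1+3v^2}\Big)^i\Big]^{n'} .
\]
The two inner fractions lie in $[0,\frac23]$ and $[-\frac12,0]$. For $i\ge2$ the bracket therefore lies in $[0,\frac56]$, and
\[
\E_\psi\|\Pi f(F)\|_2^2\le C^{2l}\big[(5/6)^{n'}+4^{n'}e^{-c_0n}\big].
\]
For small $\delta$ this is exponentially small. Hence $\|\Pi f(F)\|_2\le1$, except with exponentially small probability. We fix such a state.

Let $\beta$ be as in (II), and let $M$ be its LHV bound, one-sided or two-sided as stated there. Then $|\E_u\beta|\le\|\beta\|_2\le M$, by Lemma 1 in the first case and trivially in the second. The function $\beta(u)$ and the constant $1$ both lie in the range of $\Pi$, so
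\[
|\E_u\beta f(F)|\le M,\qquad|\E_uf(F)|\le1 .
\]
Orthonormality of the $u(P)$ gives $\E_u\beta F=\kappa^{-n/2}\langle\beta\rangle_v$ and $\E_uF=\kappa^{-n/2}$. In particular, $\E_up(F)\le3$ for large $n$. Since $p\ge0$,
\[
3M\ge\E_u\beta\,p(F)\ge\sqrt{l+1}\,\kappa^{-n/2}\langle\beta\rangle_v-2M .
\]
Thus $\langle\beta\rangle_v\le5M\kappa^{n/2}/\sqrt{l+1}$, and $l$ is proportional to $n$. $\square$

{\em Proof of Theorem 2.} By Theorem 1 we may assume $1/2<v\le1/\sqrt3$. Since $(1-2v)^2>0$, we can choose $\epsilon>0$ with
\begin{equation}\label{eps}
2v(1+\epsilon)^3<(1+4v^2)/2 .
\end{equation}
Discretize the uniform distribution on the unit sphere and symmetrize it under the rotations of the cube. This gives a random direction $\vec e$, with finitely many values, such that $\E\,e_ae_b=\delta_{ab}/3$ and $\E|\vec e\cdot\vec z|\le(1+\epsilon)/2$ for all unit vectors $\vec z$.

In the operator $\beta=\sum_s(4v/3)^{|s|}s$, write each Pauli factor as $\sigma_a=3\,\E[e_a(\vec e\cdot\vec\sigma)]$. We obtain a Bell expression in the observables $\vec e\cdot\vec\sigma$. Its quantum value is $\sum_s(4v^2/3)^{|s|}$. By Eq.~(\ref{conc}) with $2v/\sqrt3$ in place of $v$, this is at least $\frac12[(1+4v^2)/2]^n$, except with exponentially small probability.

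A deterministic LHV model gives the expression the value
\begin{equation}\label{cont}
2^n\langle\psi|\bigotimes_j\tfrac12(\openone+\vec r_j\cdot\vec\sigma)|\psi\rangle,\qquad|\vec r_j|\le2v(1+\epsilon).
\end{equation}
Enclose this ball in a polytope with $N$ vertices, all of length $\lambda=2v(1+\epsilon)^2>1$. Expression (\ref{cont}) is affine in each $\vec r_j$, so it suffices to bound it at the $N^n$ choices of vertices.

For a vertex $\vec r$, the matrix $(\openone+\vec r\cdot\vec\sigma)/(2\lambda)$ has Hilbert-Schmidt norm at most $1$. The sum and difference of its diagonal entries, and of its off-diagonal entries, have modulus at most $1$. Step 1 of Lemma 3 therefore applies to such matrices with $\theta=1$, and gives $|\tau|\le1$. By Eq.~(\ref{gnw}), the $k$th moment of (\ref{cont}) is at most $|\Sigma_k|\lambda^{nk}$.

Fix an even $k$ with $(1+\epsilon)^k\ge2N$. By Markov's inequality and a union bound, all values (\ref{cont}) have modulus at most $[(1+\epsilon)\lambda]^n$, except with probability $|\Sigma_k|2^{-n}$. By Eq.~(\ref{eps}), this is exponentially smaller than the quantum value. $\square$

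\end{document}
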